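\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\title{Cocommutativity and equalities of skew Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ribbon is determined by its skew stable Grothendieck polynomial, up to rotating and reordering its components. This proves a conjecture of Alwaise, Chen, Clifton, Patrias, Prasad, Shinners and Zheng. For a family of thickened ribbons we determine exactly which Schur function identities lift to Grothendieck polynomials. It follows that arbitrarily many connected shapes can share one Grothendieck polynomial.
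\end{abstract}

\section{Introduction}

The skew stable Grothendieck polynomial $G_D$ is the $K$-theoretic refinement of the skew Schur function $s_D$, and has $s_D$ as its component of lowest degree \cite{Buch}. Every equality $G_D=G_{D'}$ therefore lies over an equality of skew Schur functions. Many equalities of the latter kind are known \cite{BTvW, RSvW, MvW, Yeats}, and one would like to know which of them lift.

For ribbons, Billera, Thomas and van Willigenburg \cite{BTvW} found all the Schur function equalities, and the resulting equivalence classes can be arbitrarily large. Alwaise, Chen, Clifton, Patrias, Prasad, Shinners and Zheng \cite{ACC} showed that for the \emph{dual} stable Grothendieck polynomials only rotation by 180 degrees survives. They conjectured that the same is true for $G_D$. They also asked which of the staircase identities of \cite{RSvW} lift, and conjectured that the one for the ordinary staircase does. That last conjecture was proved by Abney-McPeek, An and Ng \cite{AAN}. To our knowledge the ribbon conjecture has remained open.

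This paper proves the ribbon conjecture in a stronger form. The ribbon may be disconnected and may be compared with any skew shape, and for a connected ribbon only a few coefficients in the two lowest degrees are needed. We also decide which identities lift in a family of ribbons thickened by single boxes. This answers part of the staircase question and gives new equalities.

The starting point is an idea of Yeats \cite{Yeats}. By cocommutativity, removing boxes from the inner side of a shape gives the same symmetric function as removing them from the outer side, and a suitable linear functional discards every resulting piece except the connected ribbons. Yeats uses this to prove Schur function identities. One degree higher, the same comparison shows that the functional records the \emph{number} of rows of a ribbon, where before it recorded only the parity. This extra information is enough to tell ribbons apart.

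\section{Preliminaries and composition of shapes}

A \textbf{shape} is a skew Young diagram, drawn in English notation and taken up to translation. Write $|D|$ for its number of boxes and $D^*$ for its rotation by 180 degrees. Order the boxes by $y\le z$ when $y$ is weakly northwest of $z$. An \textbf{ideal} of $D$ is a downward closed set of boxes and a \textbf{filter} is an upward closed one; both are shapes. Boxes sharing an edge are \textbf{neighbours}, and connectedness refers to this relation. A \textbf{diagonal} is a line of boxes running from northwest to southeast.

A \textbf{set-valued filling} of $D$ assigns a nonempty finite set of positive integers to each box, subject to two rules. The largest entry of a box is at most the smallest entry of its east neighbour, and is less than the smallest entry of its south neighbour. For such a filling $T$, let $x^T$ be the product of $x_i$ over all entries $i$ of all boxes. The \textbf{skew stable Grothendieck polynomial} is
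\[
G_D=\sum_T x^T=s_D+(\text{terms of degree greater than }|D|).
\]
Buch's version is $(-1)^{|D|}G_D(-x)$, which has the same equalities. The series $G_D$ is symmetric \cite{Buch}, it is the product of the series of the components of $D$, and $G_D=G_{D^*}$ \cite{ACC}. For a single box we have $1+G_\square=\prod_i(1+x_i)$.

A \textbf{ribbon} is a shape with no $2\times2$ block. Number the boxes of a connected ribbon $\alpha$ as $1,\dots,n$ from southwest to northeast. The \textbf{word} of $\alpha$ has $i$th letter $\sH$ if box $i+1$ is east of box $i$, and $\sV$ if it is north of box $i$. We identify $\alpha$ with its word, so that $\alpha^*$ is the reversed word. For $1\le i\le n-1$ put $d_i=1$ if the $i$th letter is $\sV$ and $d_i=0$ otherwise, and put
\[
\tau_i=d_i+d_{n-i},\qquad \sigma_i=d_i-d_{n-i}.
\]
Rotation fixes $\tau$ and negates $\sigma$. Also $|\sigma_i|$ is $1$ if $\tau_i=1$ and is $0$ otherwise. The number of rows is $k(\alpha)=1+\sum d_i=1+\frac12\sum\tau_i$, and the \textbf{sign} of $\alpha$ is $\chi(\alpha)=(-1)^{k(\alpha)-1}$.

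Let $\gamma$ be a connected ribbon with $m$ boxes, and let $S$ be the set of positions of $\sV$ in its word. The \textbf{gaps} of a subset $U\subseteq S$ are the $|U|+1$ differences between consecutive elements of $U\cup\{0,m\}$. We use two facts from \cite{BTvW}. The first is the expansion
\begin{equation}\label{eq h}
s_\gamma=\sum_{U\subseteq S}(-1)^{|S|-|U|}\prod_{j\text{ gap of }U}h_j .
\end{equation}
There is no cancellation in this sum. Knowing $s_\gamma$ is therefore the same as knowing how many $U\subseteq S$ have each multiset of gaps. The second fact is that there are arbitrarily large sets of connected ribbons with a common Schur function.

\begin{definition}\label{def comp}
Let $\theta$ be a word of $q\ge3$ letters which begins with $\sV$ and ends with $\sH$. Let $\gamma$, $m$ and $S$ be as above. Let $\theta^m$ be the ribbon whose word is $m$ copies of $\theta$, and let $c_i$ be its box number $iq+1$, where the $i$th copy meets the next. The \textbf{composition} $\gamma\circ\theta$ is the shape obtained from $\theta^m$ by adding, for each $i\in S$, the box immediately northwest of $c_i$.
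\end{definition}

Each added box completes a $2\times2$ block. For fixed $\theta$, different ribbons $\gamma$ give different shapes. Up to conventions this is the amalgamated composition of \cite{RSvW, MvW} with a single box as the overlap, and it is known from those papers that $s_\gamma=s_{\gamma'}$ implies $s_{\gamma\circ\theta}=s_{\gamma'\circ\theta}$.

\section{The Hopf algebra of symmetric functions}

Let $\Lambda=\mathbb{Q}[p_1,p_2,\dots]$ be the ring of symmetric functions, with its usual inner product; see \cite[Chapter 7]{EC2}. The series $G_D$ lie in the completion $\widehat\Lambda$ of $\Lambda$ with respect to degree. For $f\in\widehat\Lambda$, the number $\langle f,p_\nu\rangle$ is a fixed nonzero multiple of the coefficient of $p_\nu$ in $f$.

The coproduct $\Delta$ evaluates a symmetric function on the union of two alphabets. It is cocommutative because the order of the two alphabets does not matter. On Grothendieck polynomials it has the following form, which goes back to Buch \cite{Buch}.

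\begin{lemma}\label{lem coproduct}
We have $\Delta(G_D)=\sum G_I\otimes G_F$. The sum runs over ideals $I$ and filters $F$ of $D$ such that $I\cup F=D$ and no two boxes of $I\cap F$ are neighbours.
\end{lemma}

\begin{proof}
Order the first alphabet before the second. Given a filling, let $I$ be the set of boxes containing a letter of the first alphabet, and let $F$ be the set containing a letter of the second. The filling rules force $(I,F)$ to be as stated.

Conversely, take such a pair and superimpose fillings of $I$ and $F$ in the two alphabets. Let $y<z$ be neighbours. We cannot have both $y\in F$ and $z\in I$, since then both boxes would lie in $I\cap F$. So the rule for $y$ and $z$ is either automatic, or is the rule in the filling of $I$, or is the rule in the filling of $F$.
\end{proof}

For $m\ge1$ define $\pi_m(f)=\langle f,p_m\rangle$. This functional vanishes on constants and on any product of two series without constant term. Hence
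\begin{equation}\label{eq kill}
\pi_m(G_D)=0\quad\text{unless $D$ is nonempty, connected, and has at most $m$ boxes.}
\end{equation}
For a connected ribbon $\alpha$ with $n$ boxes, the Murnaghan--Nakayama rule \cite[Section 7.17]{EC2} gives
\begin{equation}\label{eq MN}
\pi_n(G_\alpha)=\pi_n(s_\alpha)=\chi(\alpha).
\end{equation}
Up to sign, $\pi_n$ is the signed sum used in \cite[Lemma 4.9]{Yeats}. Finally, $\langle f,p_ap_b\rangle=(\pi_a\otimes\pi_b)\Delta(f)$, and the analogous formula holds for three factors.

\section{Results}

There are two main results. Theorem~\ref{main thm} says that $G_D$ determines a ribbon $D$ up to the trivial operations. Theorem~\ref{thm comp} says exactly when two compositions $\gamma\circ\theta$ and $\gamma'\circ\theta$ have the same Grothendieck polynomial.

We begin by evaluating $\pi$ one degree above \eqref{eq MN}. The proof follows the method of \cite[Lemma 4.9]{Yeats}: lengthen the shape by one box, and then remove one box from each side in all possible ways.

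\begin{lemma}\label{lem rows}
If $\alpha$ is a connected ribbon with $n$ boxes, then $\pi_{n+1}(G_\alpha)=-\chi(\alpha)\,k(\alpha)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a connected ribbon with $n+1$ boxes and letters $d_1,\dots,d_n$. By cocommutativity, $\pi_1\otimes\pi_{n+1}$ and $\pi_{n+1}\otimes\pi_1$ take the same value on $\Delta(G_\beta)$. A term of Lemma~\ref{lem coproduct} contributes to the first value only if $I$ is a single minimal box $y$, and then $F$ is $\beta$ or $\beta\setminus y$. The second value is described in the same way by maximal boxes. So
\[
\sum_{y\text{ minimal}}\bigl(\chi(\beta)+\pi_{n+1}(G_{\beta\setminus y})\bigr)
=\sum_{y\text{ maximal}}\bigl(\chi(\beta)+\pi_{n+1}(G_{\beta\setminus y})\bigr).
\]
By \eqref{eq kill}, $\pi_{n+1}(G_{\beta\setminus y})$ vanishes unless $y$ is an end of $\beta$. Let $\beta'$ be $\beta$ without its first box and let $\beta''$ be $\beta$ without its last box.

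The first box is minimal if $d_1=0$ and maximal otherwise. The last box is minimal if $d_n=1$ and maximal otherwise. Minimal and maximal boxes alternate along $\beta$, so the number of minimal boxes minus the number of maximal boxes is $d_n-d_1$. The identity becomes
\[
(d_n-d_1)\chi(\beta)+(-1)^{d_1}\pi_{n+1}(G_{\beta'})-(-1)^{d_n}\pi_{n+1}(G_{\beta''})=0 .
\]
Now $\chi(\beta)=(-1)^{d_1}\chi(\beta')=(-1)^{d_n}\chi(\beta'')$ and $d_n-d_1=k(\beta')-k(\beta'')$. So the quantity $\chi(\alpha)\pi_{n+1}(G_\alpha)+k(\alpha)$ has the same value at $\alpha=\beta'$ and at $\alpha=\beta''$. In particular it does not change when we append $\sH$ to a word and delete the first letter. Repeating this operation turns any ribbon into a single row.

For a row, a monomial of degree $n+1$ in $j$ distinct variables comes from $j-1$ fillings. The component of degree $n+1$ is therefore $h_nh_1-h_{n+1}$, on which $\pi_{n+1}$ equals $-1$. So the quantity is always $0$.
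\end{proof}

In the next two lemmas $\alpha$ is a connected ribbon with $n$ boxes, $k=k(\alpha)$ and $\chi=\chi(\alpha)$. Write $[i,j]$ for the subribbon on boxes $i,\dots,j$ and $k[i,j]$ for its number of rows. If $d_i=0$, then $[1,i]$ is an ideal and $[i+1,n]$ is a filter. If $d_i=1$, the two roles are exchanged.

\begin{lemma}\label{lem low}
For $1\le a\le n-1$,
\[
\chi\,\langle G_\alpha,p_ap_{n-a}\rangle=1-\tau_a .
\]
For positive $a,b,c$ with $a+b+c=n$, writing $\bar\tau_i=1-\tau_i$,
\[
2\chi\,\langle G_\alpha,p_ap_bp_c\rangle
=(\bar\tau_a\bar\tau_b+\bar\tau_b\bar\tau_c+\bar\tau_c\bar\tau_a)
-(\sigma_a\sigma_b+\sigma_b\sigma_c+\sigma_c\sigma_a)-1 .
\]
\end{lemma}

\begin{proof}
In degree $n$ the pieces in the coproduct are disjoint, and by \eqref{eq kill} they are intervals. Put $\epsilon_i=(-1)^{d_i}$. Cutting a ribbon at its $i$th letter multiplies the product of the signs of the pieces by $\epsilon_i$.

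For two pieces, either the ideal is $[1,a]$ and $d_a=0$, or the ideal is $[n-a+1,n]$ and $d_{n-a}=1$. The total is $\chi\bigl((1-d_a)-d_{n-a}\bigr)$.

For three pieces there are six orders in which the three tensor factors can lie along the ribbon. Fix one, with cuts at letters $i<j$. It occurs exactly when $(\epsilon_i,\epsilon_j)=(\eta,\eta')$. Here $\eta=1$ if the first interval is an earlier tensor factor than the middle one, and $\eta=-1$ otherwise; $\eta'$ compares the middle interval with the last in the same way. So this order contributes $\frac14\chi(\epsilon_i+\eta)(\epsilon_j+\eta')$.

Now sum over the six orders. Exchanging the last two intervals fixes $i$ and negates $\eta'$, so the terms $\epsilon_i\eta'$ cancel. The terms $\eta\epsilon_j$ cancel in the same way. The terms $\eta\eta'$ add up to $-2$. The terms $\epsilon_i\epsilon_j$ fall into three pairs, of which a typical one is
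\[
\epsilon_a\epsilon_{n-b}+\epsilon_b\epsilon_{n-a}=2(\bar\tau_a\bar\tau_b-\sigma_a\sigma_b).
\]
The last equality holds because $\epsilon_i=\bar\tau_i-\sigma_i$ and $\epsilon_{n-i}=\bar\tau_i+\sigma_i$.
\end{proof}

\begin{lemma}\label{lem high}
If $a+b=n+1$ and $a,b\ge2$, then
\[
\chi\,\langle G_\alpha,p_ap_b\rangle
=-k+\tau_{a-1}+(k-1)\tau_a
+\frac{\tau_{a-1}-\tau_a}{2}\sum_{i=1}^{a-2}\tau_i
+\frac{\sigma_{a-1}-\sigma_a}{2}\sum_{i=1}^{a-2}\sigma_i .
\]
\end{lemma}

\begin{proof}
Apply $\pi_a\otimes\pi_b$ to Lemma~\ref{lem coproduct}. By \eqref{eq kill}, the sets $I$ and $F$ are intervals covering $\alpha$ with $|I|\le a<n$ and $|F|\le b<n$. There are six possibilities. Their values come from \eqref{eq MN} and Lemma~\ref{lem rows}.
\[
\begin{array}{l|l|l|l}
I & F & \text{condition} & \chi\cdot\text{value}\\ \hline
{[1,a]} & [a+1,n] & d_a=0 & -k[a+1,n]\\
{[1,a-1]} & [a,n] & d_{a-1}=0 & -k[1,a-1]\\
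{[1,a]} & [a,n] & d_{a-1}=d_a=0 & 1\\
{[b+1,n]} & [1,b] & d_b=1 & k[b+1,n]\\
{[b,n]} & [1,b-1] & d_{b-1}=1 & k[1,b-1]\\
{[b,n]} & [1,b] & d_{b-1}=d_b=1 & 1
\end{array}
\]
Put
\[
T_\alpha(j)=d_{j-1}\,k[1,j-1]+d_j\,k[j+1,n]+d_{j-1}d_j .
\]
The last three lines of the table add up to $T_\alpha(b)$, which equals $T_{\alpha^*}(a)$. Since $k[1,a-1]+k[a+1,n]=k+1-d_{a-1}-d_a$, the first three lines add up to $T_\alpha(a)-k$.

Substituting $k[1,a-1]=1+\sum_{i\le a-2}d_i$ and $k[a+1,n]=k-\sum_{i\le a}d_i$ gives
\[
T_\alpha(a)=d_{a-1}+(k-1)d_a+(d_{a-1}-d_a)\sum_{i=1}^{a-2}d_i .
\]
The expression for $T_{\alpha^*}(a)$ is the same with each $d_i$ replaced by $d_{n-i}$. Add the two, using $2(uv+u'v')=(u+u')(v+v')+(u-u')(v-v')$.
\end{proof}

The coefficients computed so far determine $\tau$ and certain quadratic expressions in $\sigma$. We now show that these expressions leave only a global sign undetermined. Studying the first position where two ribbons differ is in the spirit of \cite{BTvW}.

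\begin{lemma}\label{lem rigid}
Let $\sigma$ and $\sigma'$ be sequences indexed by $1,\dots,n-1$, with entries in $\{0,1,-1\}$, such that $\sigma_{n-i}=-\sigma_i$ and $\sigma'_{n-i}=-\sigma'_i$. Suppose that each of the following has the same value for $\sigma$ as for $\sigma'$:
\begin{enumerate}
\item $|\sigma_i|$, for every $i$;
\item $\sigma_a\sigma_b-(\sigma_a+\sigma_b)\sigma_{a+b}$, for $a,b\ge1$ with $a+b\le n-1$;
\item $(\sigma_{a-1}-\sigma_a)(\sigma_1+\dots+\sigma_{a-2})$, for $2\le a\le n-1$.
\end{enumerate}
Then $\sigma'=\pm\sigma$.
\end{lemma}

\begin{proof}
We may assume $\sigma\ne0$. Let $f$ be the first index with $\sigma_f\ne0$. Negating either sequence preserves the hypotheses, so by (1) we may assume $\sigma_f=\sigma'_f=1$.

Suppose that $\sigma\neq\sigma'$, and let $m$ be the first index where they differ. Then $f<m<n/2$ and $\sigma'_m=-\sigma_m\ne0$. Condition (2) with $a+b=m$ gives
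\begin{equation}\label{eq anti}
\sigma_{m-i}=-\sigma_i\qquad(1\le i<m).
\end{equation}
In particular $\sigma_{m-f}=-1$ and $\sigma_1+\dots+\sigma_{m-1}=0$.

If $f=1$, then $\sigma_1+\dots+\sigma_{m-2}=-\sigma_{m-1}=1$. Condition (3) with $a=m$ then gives $\sigma_m=\sigma'_m$, a contradiction.

So $f\ge2$. Let $1\le j\le f$, and note that $m+j<n$. We claim that $\sigma'_{m+j}=\sigma_{m+j}$. If not, then (2) with $a=m-i$ and $b=i+j$ gives $\sigma_{m-i}+\sigma_{i+j}=0$ for $1\le i<m-j$. By \eqref{eq anti}, the sequence $\sigma_1,\dots,\sigma_{m-1}$ then has period $j$. Its first $j$ entries lie in $\{0,1\}$, so all of its entries do. This contradicts $\sigma_{m-f}=-1$ and proves the claim.

For $a=m$ and $b=j$, the expression in (2) is $\sigma_m(\sigma_j-\sigma_{m+j})-\sigma_j\sigma_{m+j}$. In passing to $\sigma'$, only $\sigma_m$ changes in this expression. Hence $\sigma_{m+j}=\sigma_j$ for $1\le j\le f$. That is, both sequences have zeros in positions $m+1,\dots,m+f-1$ and a $1$ in position $m+f$.

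The expression in (3) with $a=m+f$ is therefore $-\sigma_m$ for $\sigma$ and $-\sigma'_m$ for $\sigma'$. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop connected}
Let $\alpha$ and $\beta$ be connected ribbons with $n$ boxes. Suppose that $\langle G_\alpha,p_\nu\rangle=\langle G_\beta,p_\nu\rangle$ for all partitions $\nu$ of $n$ with at most three parts, and for all partitions $\nu$ of $n+1$ with exactly two parts, both at least $2$. Then $\beta=\alpha$ or $\beta=\alpha^*$.
\end{prop}

\begin{proof}
By \eqref{eq MN} the two ribbons have the same sign. By the first formula of Lemma~\ref{lem low} they have the same $\tau$, and hence the same $k$ and the same $|\sigma_i|$. The second formula of that lemma, with $\sigma_c=-\sigma_{a+b}$, gives condition (2) of Lemma~\ref{lem rigid}. Lemma~\ref{lem high} gives condition (3). So the two sequences $\sigma$ agree up to a global sign. Since $2d_i=\tau_i+\sigma_i$, the two words are equal or are reverses of each other.
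\end{proof}

\begin{thm}\label{main thm}
Let $D$ be a ribbon, connected or not, and let $D'$ be any shape. Then $G_D=G_{D'}$ if and only if the components of $D'$ can be matched with those of $D$ so that matched components are equal or differ by a rotation of 180 degrees. In particular, for connected ribbons, $G_\alpha=G_\beta$ if and only if $\beta\in\{\alpha,\alpha^*\}$.
\end{thm}

\begin{proof}
The condition is sufficient by multiplicativity and rotation invariance. Conversely suppose $G_D=G_{D'}$, so that $s_D=s_{D'}$.

First we check that $D'$ is a ribbon. By the Pieri rules, $\langle s_D,h_ie_j\rangle$ counts the ways to split $D$ into an ideal which is a horizontal strip of size $i$ and a complement which is a vertical strip of size $j$. A ribbon has such a splitting: take the ideal of boxes with no north neighbour. A shape with a $2\times2$ block has none, because both lower boxes of the block would lie in the complement. So $D'$ is a ribbon.

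Let $\alpha$ be a component of $D$, with $n$ boxes. By \eqref{eq MN} the monomial $p_n$ occurs in $s_\alpha$. So $s_\alpha$ is irreducible, and hence prime, in the polynomial ring $\Lambda$.

We claim that $G_\alpha$ is prime in the domain $\widehat\Lambda$. Take $f\in\widehat\Lambda$. As long as the lowest component of $f$ is divisible by $s_\alpha$, cancel it by subtracting a homogeneous multiple of $G_\alpha$. If $G_\alpha$ does not divide $f$, this process stops at a series whose lowest component is not divisible by $s_\alpha$. The product of two such series has the same property, so it is not a multiple of $G_\alpha$. This proves the claim.

It follows that $G_\beta=uG_\alpha$ for some component $\beta$ of $D'$ and some $u\in\widehat\Lambda$. Since $s_\beta$ is irreducible, $u$ has a nonzero constant term and $|\beta|=n$. This constant is $\pm1$ by \eqref{eq MN}. It is positive because $s_\alpha$ and $s_\beta$ have nonnegative coefficients.

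Thus $G_\alpha$ and $G_\beta$ agree in degree $n$, and in degree $n+1$ they differ by a multiple of $p_1s_\alpha$. That difference contains no $p_ap_b$ with $a,b\ge2$. Proposition~\ref{prop connected} now gives $\beta\in\{\alpha,\alpha^*\}$. Cancel $G_\alpha=G_\beta$ and induct on the number of components.
\end{proof}

We turn to the compositions of Definition~\ref{def comp}. These are built by adding one box at a time, and we need to know what each step does to $G$.

\begin{definition}
A box $c$ of a shape $D$ is a \textbf{junction} if it is the only box of $D$ on its diagonal, it has a west neighbour $v$ and a north neighbour $w$, and it has no other neighbours. Let $L$ consist of $c$ and the boxes on diagonals to its southwest. Let $R$ consist of $c$ and the boxes on diagonals to its northeast. Let $D^+$ be $D$ with the box $u$ immediately northwest of $c$ added:
\[
\begin{array}{|c|c|}\hline u&w\\ \hline v&c\\ \hline\end{array}
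\]
If $v$ has a west neighbour in $D$, let $D^{\leftarrow}$ be $D^+$ with a box added west of $u$. If $w$ has a north neighbour in $D$, let $D^{\uparrow}$ be $D^+$ with a box added north of $u$. When one of these two shapes is undefined, its Schur function is taken to be $0$.
\end{definition}

\begin{lemma}\label{lem junction}
With this notation, put
\[
E=G_{D^+}-\frac{G_\square G_D-G_LG_R}{1+G_\square}.
\]
Then $E=s_{D^\leftarrow}+s_{D^\uparrow}+(\text{terms of degree greater than }|D|+2)$. If neither $D^\leftarrow$ nor $D^\uparrow$ is defined, then $E=0$. In all cases $s_{D^+}=p_1s_D-s_Ls_R$.
\end{lemma}

\begin{proof}
Put $P_t=\prod_{i\le t}(1+x_i)$ and $P=1+G_\square$. Fix a filling of $D\setminus c$. Let $i$ and $j$ be the largest entries of $v$ and $w$, and put $t=\min(i-1,j)$ and $t'=\max(i-1,j)$.

Summing over the contents of $c$ gives $P/P_{t'}-1$ in $D$. It gives $P/P_{i-1}-1$ in $L$ and $P/P_j-1$ in $R$. We have
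\[
(P-1)\Bigl(\frac P{P_{t'}}-1\Bigr)-\Bigl(\frac P{P_{t}}-1\Bigr)\Bigl(\frac P{P_{t'}}-1\Bigr)
=P\Bigl(\frac P{P_{t'}}-1\Bigr)\Bigl(1-\frac1{P_t}\Bigr),
\]
and $1-1/P_t=\sum_{m\le t}x_m/P_m$. Therefore
\begin{equation}\label{eq first}
\frac{G_\square G_D-G_LG_R}{P}=\sum_Tx^T\sum_{m\le t}\frac{x_m}{P_m},
\end{equation}
where $T$ runs over the set-valued fillings of $D$.

Let $a$ be the largest entry of the west neighbour of $v$, with $a=1$ if there is no such box. Let $b$ be the largest entry of the north neighbour of $w$, with $b=0$ if there is no such box. Fix $i$, $j$ and the contents of all boxes of $D$ other than $v$ and $w$. In $D$, the remaining entries of $v$ and $w$ have generating function $(P_{i-1}/P_{a-1})(P_{j-1}/P_b)$.

In $D^+$ the largest entry of $u$ is some $m\le t$. For given $m$, the box $u$ and the remaining entries of $v$ and $w$ have generating function
\[
x_mP_{m-1}\cdot\frac{P_{i-1}}{P_{\max(a-1,m)}}\cdot\frac{P_{j-1}}{P_{\max(b,m-1)}}
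=\frac{P_{i-1}}{P_{a-1}}\cdot\frac{P_{j-1}}{P_b}\cdot\frac{x_m}{P_m}\,P_{\min(a-1,m)}P_{\min(b,m-1)} .
\]
Comparing with \eqref{eq first} gives
\[
E=\sum_Tx^T\sum_{m\le t}\frac{x_m}{P_m}\bigl(P_{\min(a-1,m)}P_{\min(b,m-1)}-1\bigr).
\]
This vanishes when $a=1$ and $b=0$ for every $T$.

In general the lowest terms have degree $|D|+2$. They come from a semistandard tableau $T$, an entry $m\le t$, and a further entry $l$ which satisfies either $l<a$ and $l\le m$, or $l\le b$ and $l<m$. These two kinds of data are exactly the semistandard tableaux of $D^\leftarrow$ and of $D^\uparrow$. The last statement of the lemma says that $E$ vanishes in degree $|D|+1$.
\end{proof}

The next lemma is a two-term identity of the kind found in \cite{HG, RSvW}, and is proved by the usual exchange of tails.

\begin{lemma}\label{lem domino}
If $v$ has a west neighbour and no south neighbour, then $s_{D^\leftarrow}=h_2s_D-s_Ls_{R\cup v}$. If $w$ has a north neighbour and no east neighbour, then $s_{D^\uparrow}=e_2s_D-s_{L\cup w}s_R$.
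\end{lemma}

\begin{proof}
The second statement is the transpose of the first. For the first, fix semistandard entries in all boxes of $D$ other than $v$ and $c$. Let $a$ be the entry west of $v$ and let $j$ be the entry of $w$. The remaining entries contribute to $h_2s_D-s_Ls_{R\cup v}$ the factor
\[
\sum_{a\le i\le i',\ \ l\le m}x_ix_{i'}x_lx_m\bigl([i'>j]-[m>j]\bigr),
\]
where a bracket is $1$ if the inequality holds and $0$ otherwise.

If $l\ge a$, exchange $(i,i')$ with $(l,m)$. If $l<a$ and $m\ge i$, exchange $i'$ with $m$. Each of these is an involution which reverses the sign of the summand. The remaining terms have $l<a$ and $m<i$, and for them the difference of brackets is $[i'>j\ge m]$. These are the conditions for a tableau of $D^\leftarrow$ with $i,i'$ in $v,c$ and with $l,m$ in the two added boxes.
\end{proof}

\begin{thm}\label{thm comp}
Let $\theta$ be a word of at least three letters which begins with $\sV$ and ends with $\sH$. Let $\gamma$ and $\gamma'$ be distinct connected ribbons. Then $G_{\gamma\circ\theta}=G_{\gamma'\circ\theta}$ if and only if $s_\gamma=s_{\gamma'}$ and $\theta$ both begins and ends with $\sV\sH$.
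\end{thm}

\begin{proof}
Let $q$, $m$ and $S$ be as in Definition~\ref{def comp}, and put $r=|S|$. Let $\kappa_\sV$ be $1$ if $\theta$ begins with $\sV\sV$ and $0$ otherwise. Let $\kappa_\sH$ be $1$ if $\theta$ ends with $\sH\sH$ and $0$ otherwise. The condition on $\theta$ in the theorem says that $\kappa_\sV=\kappa_\sH=0$. Define
\[
Y_\gamma=(1+G_\square)^rG_{\gamma\circ\theta},\qquad
Z_\gamma=\sum_{U\subseteq S}(-1)^{|U|}G_\square^{\,r-|U|}\prod_{j\text{ gap of }U}G_{\theta^j}.
\]
These are equal when $r=0$. By the remark after \eqref{eq h}, $Z_\gamma$ and $r$ depend only on $s_\gamma$.

Take $i\in S$. Let $\gamma_0$ be $\gamma$ with its $i$th letter changed to $\sH$. Let $\gamma_1$ and $\gamma_2$ be the ribbons formed by the first $i$ and the last $m-i$ boxes of $\gamma$. Then $c_i$ is a junction of $D=\gamma_0\circ\theta$, with
\[
D^+=\gamma\circ\theta,\qquad L=\gamma_1\circ\theta,\qquad R=\gamma_2\circ\theta .
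\]
Since $q\ge3$, none of the added boxes of $D$ is a neighbour of $v$ or $w$. So $D^\leftarrow$ is defined exactly when $\kappa_\sH=1$, and $D^\uparrow$ is defined exactly when $\kappa_\sV=1$. In those cases the hypotheses of Lemma~\ref{lem domino} hold. Lemma~\ref{lem junction} gives the first of the following equations, and separating the subsets $U$ which contain $i$ gives the second:
\begin{equation}\label{eq rec}
\begin{aligned}
Y_\gamma&=G_\square Y_{\gamma_0}-Y_{\gamma_1}Y_{\gamma_2}+(1+G_\square)^rE,\\
Z_\gamma&=G_\square Z_{\gamma_0}-Z_{\gamma_1}Z_{\gamma_2}.
\end{aligned}
\end{equation}

If $\kappa_\sV=\kappa_\sH=0$, then $E=0$, and so $Y_\gamma=Z_\gamma$ by induction on $r$. This proves that the conditions are sufficient.

\medskip

For arbitrary $\theta$, the same induction shows that $Y_\gamma-Z_\gamma$ vanishes in degrees up to $|\gamma\circ\theta|$. In particular
\begin{equation}\label{eq schur}
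s_{\gamma\circ\theta}=\sum_{U\subseteq S}(-1)^{|U|}p_1^{\,r-|U|}\prod_{j\text{ gap of }U}s_{\theta^j}.
\end{equation}
By \eqref{eq MN}, $s_{\theta^j}$ is a nonzero multiple of $p_{jq+1}$ plus a polynomial in smaller power sums. Hence $p_1,s_\theta,s_{\theta^2},\dots$ are algebraically independent. So \eqref{eq schur} determines how many $U$ have each multiset of gaps, and therefore determines $s_\gamma$.

Now suppose $G_{\gamma\circ\theta}=G_{\gamma'\circ\theta}$. We have just seen that $s_\gamma=s_{\gamma'}$. It follows that $Y_\gamma=Y_{\gamma'}$ and $Z_\gamma=Z_{\gamma'}$. It remains to assume $\kappa_\sV+\kappa_\sH>0$ and to deduce $\gamma=\gamma'$.

Let $C_\gamma$ be the component of $Y_\gamma-Z_\gamma$ of degree $|\gamma\circ\theta|+1$, so that $C_\gamma=C_{\gamma'}$. It is $0$ when $r=0$. By \eqref{eq rec} and Lemmas~\ref{lem junction} and~\ref{lem domino},
\begin{equation}\label{eq C}
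\begin{aligned}
C_\gamma={}&p_1C_{\gamma_0}-C_{\gamma_1}s_R-s_LC_{\gamma_2}\\
&+\kappa_\sH\,(h_2s_D-s_Ls_{R\cup v})+\kappa_\sV\,(e_2s_D-s_{L\cup w}s_R).
\end{aligned}
\end{equation}
The last statement of Lemma~\ref{lem junction} can also be applied repeatedly to $R\cup v$ and to $L\cup w$. It expands $s_{R\cup v}$ as $s_R$ is expanded in \eqref{eq schur}, except that the ribbon $\theta^j$ of the first gap becomes $\sH\theta^j$. It expands $s_{L\cup w}$ as $s_L$ is expanded, except that the ribbon of the last gap becomes $\theta^j\sV$. Put
\[
y_j=\frac{\chi(\theta)^jp_{jq+1}}{jq+1},\qquad z_j=\frac{\chi(\theta)^jp_{jq+2}}{jq+2}.
\]
By \eqref{eq MN}, the terms with one part in $s_{\theta^j}$, $s_{\sH\theta^j}$ and $s_{\theta^j\sV}$ are $y_j$, $z_j$ and $-z_j$ respectively.

These expansions and induction on \eqref{eq C} show that every $p_\nu$ in $C_\gamma$ has at least $r+1$ parts. Keep only those with exactly $r+1$ parts, none equal to $2$. We claim that for $r\ge1$ what remains is
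\begin{equation}\label{eq lead}
p_1^{\,r-1}\sum_{i\in S}\bigl(\kappa_\sV\,z_iy_{m-i}-\kappa_\sH\,y_iz_{m-i}\bigr)+(\text{terms with fewer factors }p_1).
\end{equation}
We check this term by term in \eqref{eq C}, by induction on $r$.
\begin{itemize}
\item The term $p_1C_{\gamma_0}$ supplies the summands indexed by $S\setminus\{i\}$.
\item The terms $C_{\gamma_1}s_R$ and $s_LC_{\gamma_2}$ contribute at most $r-2$ factors $p_1$.
\item Every monomial of $h_2s_D$ or $e_2s_D$ has a part $2$ or has more than $r+1$ parts.
\item In $s_Ls_{R\cup v}$ and $s_{L\cup w}s_R$, the highest power of $p_1$ comes from taking $U=\varnothing$ in both factors. This gives $p_1^{r-1}y_iz_{m-i}$ and $-p_1^{r-1}z_iy_{m-i}$ respectively.
\end{itemize}
This proves \eqref{eq lead}.

The monomials $z_iy_{m-i}$ for $1\le i\le m-1$ are linearly independent. So $C_\gamma$ determines $\kappa_\sV d_i-\kappa_\sH d_{m-i}$ for every $i$, where $d$ now refers to the word of $\gamma$. By Lemma~\ref{lem low}, $s_\gamma$ determines $d_i+d_{m-i}$. Since $\kappa_\sV+\kappa_\sH\ne0$, these two numbers determine $d_i$. Hence $\gamma=\gamma'$.
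\end{proof}

For $\theta=\sV\sH\sV\sH$, the ribbon $\theta^m$ is the outer rim of the staircase $(2m+1,2m,\dots,1)$. Applying Theorem~\ref{thm comp} to a large set of ribbons with a common Schur function gives the following.

\begin{cor}\label{cor large}
For every $N$ there are $N$ distinct connected shapes with the same skew stable Grothendieck polynomial. They can be chosen to have the same staircase as their outer partition and at most two boxes on each diagonal.
\end{cor}

\section{Discussion}

Theorem~\ref{main thm} shows that the nontrivial ribbon identities of \cite{BTvW} fail as early as they can, one degree above the Schur function. For example, the ribbons $\sV\sH\sV\sV\sH\sH\sV\sH$ and $\sV\sH\sH\sV\sH\sV\sV\sH$ have row lengths $(1,2,1,3,2)$ and $(1,3,2,1,2)$, read from the bottom, and have the same Schur function. By Lemma~\ref{lem high}, the values of $\langle G_\alpha,p_7p_3\rangle$ are $-1$ and $0$.

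The proof uses neither the classification in \cite{BTvW} nor any expansion of $G_D$. Related information is contained in the skew Schur expansion of Chan and Pflueger \cite{CP} and in Murnaghan--Nakayama rules for partition shapes such as the one in \cite{Kundu}. Cocommutativity gives a short route to the one value that is needed. Similarly, ribbon decomposition determinants for Grothendieck enumerators are studied in \cite{AY}, but Lemma~\ref{lem junction} is proved here directly from fillings.

Theorem~\ref{thm comp} shows that the rigidity of ribbons is lost once a single $2\times2$ block is allowed. Taking $\theta=\sV\sH\sH\sV\sH$, $\gamma=\sV\sH$ and $\gamma'=\sH\sV$ gives
\[
G_{(10,9,7,6,4,3,1)/(8,6,5,2,2)}=G_{(10,9,7,6,4,3,1)/(8,5,5,3,2)} .
\]
This is neither a rotation nor a case of the staircase identity of \cite{AAN}. Those two operations together relate at most four connected shapes, so they cannot account for Corollary~\ref{cor large}.

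We have not classified the equalities $G_D=G_{D'}$ for general shapes, and our answer to the staircase question of \cite{ACC} is partial. Theorem~\ref{thm comp} treats only overlaps of a single box and shapes with at most two boxes on a diagonal. It also excludes $\theta=\sV\sH$, where adjacent added boxes interact and the error term of Lemma~\ref{lem junction} depends on $\gamma$. A natural next step is to allow a longer overlap, as in \cite{MvW, Yeats}, and to find the condition which replaces $\kappa_\sV=\kappa_\sH=0$.

\begin{thebibliography}{99}

\bibitem{AAN} F. Abney-McPeek, S. An and J. Ng, \emph{The Stembridge equality for skew stable Grothendieck polynomials and skew dual stable Grothendieck polynomials}, arXiv:2102.04979.

\bibitem{AY} A. Adilzhan and D. Yeliussizov, \emph{Flagged Grothendieck enumerators and ribbon decomposition determinants}, arXiv:2611.14298.

\bibitem{ACC} E. Alwaise, S. Chen, A. Clifton, R. Patrias, R. Prasad, M. Shinners and A. Zheng, \emph{Coincidences among skew stable and dual stable Grothendieck polynomials}, Involve 11 (2018), 143--167; arXiv:1609.06171.

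\bibitem{BTvW} L. J. Billera, H. Thomas and S. van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. 204 (2006), 204--240.

\bibitem{Buch} A. S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. 189 (2002), 37--78.

\bibitem{CP} M. Chan and N. Pflueger, \emph{Combinatorial relations on skew Schur and skew stable Grothendieck polynomials}, Algebr. Comb. 4 (2021), 175--188.

\bibitem{HG} A. M. Hamel and I. P. Goulden, \emph{Planar decompositions of tableaux and Schur function determinants}, European J. Combin. 16 (1995), 461--477.

\bibitem{Kundu} S. Kundu, \emph{A new proof of the Murnaghan--Nakayama-type rule for stable Grothendieck polynomials of Grassmannian type}, arXiv:2511.00830.

\bibitem{MvW} P. R. W. McNamara and S. van Willigenburg, \emph{Towards a combinatorial classification of skew Schur functions}, Trans. Amer. Math. Soc. 361 (2009), 4437--4470.

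\bibitem{RSvW} V. Reiner, K. M. Shaw and S. van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. 216 (2007), 118--152.

\bibitem{EC2} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem{Yeats} K. Yeats, \emph{A Hopf algebraic approach to Schur function identities}, arXiv:1511.06337.

\end{thebibliography}

\end{document}
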